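\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\fh{f_{\rm hom}}
\def\rh{\rho_{\rm hom}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Capacity and perforated domains in measurable periodic media at the critical scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m_{\e,\delta}$ be the least $d$-capacity of a ball of radius $\e$ in a bounded open set $\Omega\subseteq\R^d$, $d\ge2$, filled with a $\delta$-periodic medium. We compute the diverging quantity $m_{\e,\delta}^{1/(1-d)}$ up to a vanishing error, with no regularity assumption on the medium or on $\Omega$ and no relation between $\e$ and $\delta$. It follows that the known formula for the limit of $|\log\e|^{d-1}m_{\e,\delta}$ extends to all continuous media, whereas this limit may fail to exist if the medium has one point of discontinuity in each cell.

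We then characterize the $\Gamma$-convergence of oscillating energies on critically perforated domains, without compatibility conditions between the two periods. For continuous media we list all the possible strange terms; some of them depend on the position.
\end{abstract}

\textbf{\qquad AMS Class:} 49J45, 35B27, 31A15.

\section{Introduction}

When the growth exponent of an energy equals the dimension $d\ge2$, every length scale contributes to the capacity of a small set. In a periodic medium, the scales above the period see the homogenized energy, and those below it see the medium near the set. We study this interaction for the problems
\begin{equation}\label{m}
m_{\e,\delta}:=\inf\Bigl\{\int_\Omega f\Bigl(\frac x\delta,\nabla u\Bigr)dx:\ u\in W^{1,d}_0(\Omega),\ u=1\hbox{ on }B(z,\e),\ z\in\Omega\Bigr\},
\end{equation}
where $\Omega\subseteq\R^d$ is a bounded open set and functions are extended by zero outside $\Omega$. The Borel function $f:\R^d\times\R^d\to[0,+\infty)$ satisfies, for all $x,\xi\in\R^d$,

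\smallbreak
(P1) $f(x+i,\xi)=f(x,\xi)$ for $i\in\Z^d$;

\smallbreak
(P2) $f(x,t\xi)=t^df(x,\xi)$ for $t>0$;

\smallbreak
(P3) $\alpha|\xi|^d\le f(x,\xi)\le\beta|\xi|^d$, with $0<\alpha<\beta$ fixed.

\smallbreak\noindent
This is the setting of Brusca \cite{Br}. As in that paper, $f$ is taken to be convex in $\xi$, which amounts to relaxing the energy.

The homogenized integrand is, with $Y:=(0,1)^d$,
\begin{equation}\label{fhom}
\fh(\xi):=\min\Bigl\{\int_Yf(y,\xi+\nabla\varphi)\,dy:\ \varphi\in W^{1,d}_{\rm loc}(\R^d)\hbox{ 1-periodic}\Bigr\}.
\end{equation}
For an integrand $g$ and nonempty bounded open sets $K,A$, we define the \emph{capacity} and the \emph{resistance}
\[
\capa_g(K,A):=\inf\Bigl\{\int_Ag(x,\nabla u)\,dx: u\in W^{1,d}_0(A),\ u=1\hbox{ on }K\Bigr\},\qquad\rho_g:=\capa_g^{1/(1-d)},
\]
and we write $\rh$ if $g=\fh$. Let $\Phi(y)$ and $C_{\rm hom}$ be the limits of $(\log R)^{d-1}\capa_g(B(0,1),B(0,R))$ as $R\to+\infty$, for $g=f(y,\cdot)$ and $g=\fh$ respectively. We put
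\[
\kappa_y:=\Phi(y)^{\frac1{1-d}},\qquad\kappa_*:=\esssup_y\kappa_y,\qquad\kappa:=C_{\rm hom}^{\frac1{1-d}}.
\]

The main result of \cite{Br} (Theorem 2.3 there) assumes that there is a point $x_0$ such that
\begin{equation}\label{old}
f(x,\xi)\ge f(x_0,\xi)\ \hbox{ for all }x,\xi,\qquad\lim_{x\to x_0}\max_{|\xi|=1}|f(x,\xi)-f(x_0,\xi)|=0,
\end{equation}
in which case $\kappa_*=\kappa_{x_0}$. It states that, if $\delta=\delta(\e)\to0$ and $\lambda:=\lim_{\e\to0}(|\log\delta|/|\log\e|)\wedge1$ exists, then
\begin{equation}\label{first}
\lim_{\e\to0}|\log\e|^{d-1}m_{\e,\delta}=\bigl[\lambda\kappa+(1-\lambda)\kappa_*\bigr]^{1-d}.
\end{equation}
The planar case $f=a(x)|\xi|^2$ is due to Braides and Brusca \cite{BB}, following the analysis of Ginzburg--Landau vortices in \cite{ABCDP}. Condition \eqref{old} is restrictive even for smooth media: if $d=2$ and $f=A(x)\xi\cdot\xi$, it requires one of the matrices $A(x)$ to be smaller than all the others.

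\medbreak
Our first result removes \eqref{old} and determines the resistance up to $o(1)$, while \eqref{first} determines it up to $o(|\log\e|)$. Let
\[
W:=\{x\in\R^d:\ -x\cdot\xi<\fh(\xi)^{1/d}\hbox{ for all }\xi\ne0\}.
\]
We show that the limits
\begin{equation}\label{defs}
\gamma(K):=\lim_{R\to+\infty}\bigl(\rho_f(K,RW)-\kappa\log R\bigr),\qquad
\kappa\log r_\Omega(z):=\lim_{s\to0}\bigl(\rh(z+sW,\Omega)+\kappa\log s\bigr)
\end{equation}
exist and are finite. The first is a Robin constant of $K$ in the periodic medium, and $r_\Omega(z)$ is the harmonic radius of $\Omega$ at $z\in\Omega$ in the homogenized medium. Setting
\[
\gamma(y,s):=\gamma(B(y,s)),\qquad\gamma^*(s):=\sup_y\gamma(y,s),\qquad r^*_\Omega:=\sup_{z\in\Omega}r_\Omega(z),
\]
we prove in Theorem \ref{main} that
\begin{equation}\label{result}
m_{\e,\delta}^{\frac1{1-d}}=\kappa\log\frac{r^*_\Omega}{\delta}+\gamma^*\Bigl(\frac\e\delta\Bigr)+o(1)\qquad\hbox{as }(\e,\delta)\to(0,0).
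\end{equation}
Thus the position of the ball in $\Omega$ and its position in the cell can be optimized separately. The study of the function $\gamma^*$, which depends only on $f$, gives the following consequences.

Formula \eqref{first} holds for every continuous $f$, and more generally for $f=a(x)g(x,\xi)$ with $a$ measurable and $g$ continuous. It is false under (P1)--(P3) alone: for every $d$ there is an integrand, smooth in $x$ outside $\Z^d$ and with $\Phi$ constant, for which the limit in \eqref{first} does not exist. If $f$ is Dini continuous in $x$ and $\e/\delta\to0$, then
\begin{equation}\label{dini}
m_{\e,\delta}^{\frac1{1-d}}=\kappa\log\frac{r_\Omega^*}\delta+\kappa_*\log\frac\delta\e+h_*+o(1)
\end{equation}
for a constant $h_*=h_*(f)$, and the Dini condition is sharp. For instance, for $d=2$ and a symmetric Dini continuous matrix $A(x)$,
\[
\frac{2\pi}{m_{\e,\delta}}=\frac{\log(r^*_\Omega/\delta)}{\sqrt{\det A_{\rm hom}}}+\frac{\log(\delta/\e)}{\min_y\sqrt{\det A(y)}}+2\pi h_*+o(1).
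\]

For homogeneous media, expansions in terms of the harmonic radius are classical; see \cite{Fl}, and \cite{BCS,CJZ} for anisotropic capacities and harmonic radii. For linear periodic equations the behaviour of fundamental solutions at infinity is also well known \cite{AL}. Our integrands need be neither differentiable nor strictly convex, so we work with energies only. The main tool is Lemma \ref{neck}, a converse of Gr\"otzsch's inequality for resistances in series. It replaces the cut-off argument of \cite{Br}, which produces a small relative error, by a truncation, which produces a small absolute error.

\bigbreak
Our second result is about Dirichlet conditions on balls of radius $\e$ centred on a lattice with the critical period $d(\e)=|\log\e|^{(1-d)/d}$. The appearance of a \emph{strange term} in such problems was discovered by Marchenko and Khruslov \cite{MK} and by Cioranescu and Murat \cite{CM}. Nonlinear energies at the critical exponent were treated by Sigalotti \cite{Si}, and nonlocal ones recently by Brusca and Fusco \cite{BF}. For the integrand $f(x/\delta,\xi)$, it is proved in \cite[Theorem 3.1]{Br} that the strange term is $C(\lambda,0)\int_\Omega|u|^d\,dx$, where
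\begin{equation}\label{Cly}
C(\lambda,y):=\bigl[\lambda\kappa+(1-\lambda)\kappa_y\bigr]^{1-d},
\end{equation}
provided that $f$ is continuous at $x=0$ and $d(\e)/\delta$ is a diverging integer.

Theorem \ref{perf} dispenses with these assumptions: it gives a necessary and sufficient condition for $\Gamma$-convergence and identifies the limit. If $f$ is continuous, the strange term is $\int_\Omega c(x)|u|^d\,dx$, and the coefficients which occur are exactly
\begin{equation}\label{moire}
c(x)=\int_YC(\lambda,y)\,dy\qquad\hbox{and}\qquad c(x)=\frac1{q^d}\sum_{j\in\{0,\dots,q-1\}^d}C\Bigl(\lambda,tx+\frac jq\Bigr),
\end{equation}
with $q\ge1$ an integer and $t\in\R$. Arithmetic effects of this kind were first found by Ansini and Braides \cite{AB1} for subcritical exponents.

\subsection{Preliminaries}

Let $\mathcal F$ be the class of Borel integrands which are convex in $\xi$ and satisfy (P2) and (P3). It contains $\fh$, and its elements satisfy
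\begin{equation}\label{lip}
|g(x,\xi)-g(x,\xi')|\le C(|\xi|+|\xi'|)^{d-1}|\xi-\xi'|.
\end{equation}
Unless otherwise stated, the positive constants $c,C$ and those implicit in $O(\cdot)$ depend only on $d,\alpha,\beta$. We write $E_g(u,S):=\int_Sg(x,\nabla u)\,dx$, omitting $S$ if $S=\R^d$ and $g$ if it is clear from the context.

The resistance $\rho_g(K,A)$ is nonincreasing in $g$ and $K$, and nondecreasing in $A$. We denote by $\rho_\delta$ the resistance for $f(x/\delta,\xi)$; by (P2), $\rho_\delta(K,A)=\rho_f(K/\delta,A/\delta)$.

A \emph{competitor} for $(K,A)$ of \emph{height} $t\ge0$ is a function $u\in W^{1,d}_0(A)$ equal to $t$ on $K$. Optimizing in $t$, we find
\begin{equation}\label{J}
\rho_g(K,A)=\max_uJ(u),\qquad J(u):=\frac{d\cdot t-E_g(u)}{d-1},
\end{equation}
where $u$ ranges over competitors of all heights. We call a maximizer a \emph{potential}. Its height and its energy both equal $\rho_g(K,A)$, and by truncation it takes values in $[0,\rho_g(K,A)]$. If $K\subseteq V\subseteq A$, adding potentials of $(K,V)$ and $(V,A)$ gives Gr\"otzsch's inequality
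\begin{equation}\label{super}
D(K,V,A):=\rho_g(K,A)-\rho_g(K,V)-\rho_g(V,A)\ge0.
\end{equation}

If $g\in\mathcal F$ does not depend on $x$, we put
\[
N_g(x):=\max\{-x\cdot\xi: g(\xi)\le1\},\qquad W_g:=\{N_g<1\}.
\]
We call the convex set $W_g$ a \emph{Wulff shape}. Note that $B(0,\alpha^{1/d})\subseteq W_g\subseteq B(0,\beta^{1/d})$, that balls are dilates of Wulff shapes, and that $W=W_{\fh}$. We write $W_y:=W_{f(y,\cdot)}$. The following is a weighted form of a standard computation.

\begin{lemma}\label{wulff}
Let $g\in\mathcal F$ be independent of $x$, let $b$ be a positive Borel function with $b$ and $1/b$ bounded, and let $g_b(x,\xi):=b(N_g(x))^{1-d}g(\xi)$. Then, for $0<r<R$,
\[
\rho_{g_b}(rW_g,RW_g)=(d|W_g|)^{\frac1{1-d}}\int_r^R\frac{b(t)}t\,dt .
\]
\end{lemma}

\begin{proof}
Let $I$ be the last integral, $N:=N_g$ and $S:=\{r<N<R\}$, so that $\int_Sb(N)N^{-d}dx=d|W_g|I$. Since $g(-\nabla N)=1$ a.e., the competitor of height $1$ equal to $I^{-1}\int_{N(x)}^Rb(t)t^{-1}dt$ on $S$ has energy $d|W_g|I^{1-d}$. For any competitor $u$ of height $1$, integration along rays and H\"older's inequality give
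\[
d|W_g|=\int_S\frac{-x\cdot\nabla u}{N^d}\,dx\le\int_SN^{1-d}g(\nabla u)^{\frac1d}dx\le(d|W_g|I)^{\frac{d-1}d}E_{g_b}(u)^{\frac1d}.\qedhere
\]
\end{proof}

By monotonicity we obtain $\Phi(y)=d|W_y|$ and $C_{\rm hom}=d|W|$. In particular, $\rh(rW,RW)=\kappa\log(R/r)$. Together with \eqref{super}, this shows that the second expression in \eqref{defs} increases as $s$ decreases and is bounded above uniformly in $z$. Hence $r_\Omega(z)$ and $r_\Omega^*$ are well defined. Moreover, for every $g\in\mathcal F$ and every Wulff shape $W'$,
\begin{equation}\label{rough}
c\log(R/r)\le\rho_g(z+rW',z+RW')\le C\log(R/r).
\end{equation}

We use two classical results. The first is the Homogenization Theorem \cite{BD,DM}.

\begin{theorem}\label{hom}
For every bounded open set $A$, the functionals $\int_Af(x/\delta,\nabla u)\,dx$ on $W^{1,d}(A)$ $\Gamma$-converge in $L^d(A)$ to $\int_A\fh(\nabla u)\,dx$ as $\delta\to0$, and their minima on $\phi+W_0^{1,d}(A)$ converge for every $\phi\in W^{1,d}(A)$. In particular, $\rho_\delta(V,A)\to\rh(V,A)$ if $V$ is convex and $\overline V\subseteq A$.
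\end{theorem}

The second is De Giorgi's estimate for quasi-minima \cite[Chapter 7]{Gi}, combined with Poincar\'e's inequality.

\begin{theorem}\label{reg}
Let $g\in\mathcal F$ and let $u$ be a local minimizer of $E_g$ in an open set $G$. Then $u$ is continuous in $G$, and $\osc_{B(x,r)}u\le C\|\nabla u\|_{L^d(B(x,2r))}$ whenever $B(x,4r)\subseteq G$.
\end{theorem}

\section{Asymptotic analysis of minima}

We begin with inclusions of arbitrary shape which shrink to a given interior point.

\begin{proposition}\label{fixed}
The limit $\gamma(K)$ in \eqref{defs} exists and is finite for every nonempty bounded open set $K$. If $\delta_k\to0$, $z\in\Omega$, and $K_k$ are nonempty open sets with $\sup_{x\in K_k}|x-z|\to0$, then
\[
\rho_{\delta_k}(K_k,\Omega)=\kappa\log\frac{r_\Omega(z)}{\delta_k}+\gamma\Bigl(\frac{K_k}{\delta_k}\Bigr)+o(1).
\]
\end{proposition}

The proof combines estimates on the defect $D$ in \eqref{super} with lower and upper bounds for the capacity of large shells. The former hold for any $g\in\mathcal F$ and any Wulff shape $W'$, which we fix in the next two lemmas. We say that $V=z+rW'$ \emph{separates} $(K,A)$ if $K\subseteq z+\frac r2W'$ and $z+2rW'\subseteq A$.

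\begin{lemma}\label{bounded}
There is $M=M(d,\alpha,\beta)$ such that, if $V$ separates $(K,A)$ and $u$ is a potential of $(K,A)$, then
\[
D(K,V,A)\le M\qquad\hbox{and}\qquad|u-\rho_g(V,A)|\le M\ \hbox{ on }\partial V.
\]
\end{lemma}

\begin{proof}
Let $\rho:=\rho_g(K,A)$ and $0\le a<b\le\rho$. For $\tau>-1$, the competitor $u+\tau(u\wedge b-a)^+$ has height $\rho+\tau(b-a)$ and energy $\rho+((1+\tau)^d-1)E(u,\{a<u<b\})$. Differentiating $J$ at $\tau=0$, we get
\begin{equation}\label{level}
E(u,\{a<u<b\})=b-a.
\end{equation}
The function $u$ is a local minimizer in $G:=A\setminus\overline K$. Let $\omega\le\rho$ be the supremum of $\osc_{B(x,s)}u$ over all balls with $B(x,4s)\subseteq G$. Given such a ball, the balls of radius $s/2$ centred in $B(x,2s)$ belong to the same family, so that $\osc_{B(x,2s)}u\le C\omega$. By \eqref{level}, $E(u,B(x,2s))\le C\omega$. Theorem \ref{reg} now gives $\omega^d\le C\omega$, that is, $\omega\le C$.

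The set $\partial V$ is connected, has diameter at most $Cr$, and has distance at least $cr$ from $\R^d\setminus G$. Hence $a:=\min_{\partial V}u$ and $b:=\max_{\partial V}u$ satisfy $b-a\le M$. The function $(u-b)^+\chi_V$ is a competitor for $(K,V)$ of height $\rho-b$. The function equal to $a$ in $V$ and to $u\wedge a$ elsewhere is a competitor for $(V,A)$ of height $a$. By \eqref{level}, their energies do not exceed their heights. Therefore \eqref{J} and \eqref{super} yield
\[
a\le\rho_g(V,A)\le\rho-\rho_g(K,V)\le b,
\]
which proves both claims.
\end{proof}

For three concentric dilates of $W'$, the bound $D\le C$ holds without separation: if a ratio of consecutive radii is less than $2$, one moves the middle radius and uses monotonicity and \eqref{rough}. We refer to this as \emph{almost additivity}. It implies that the resistance of a shell changes by $O(1)$ if its inner or outer set is replaced by a concentric ball or Wulff shape of comparable size.

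The next lemma shows that the defect is small as soon as it is small for a long shell around $\partial V$.

\begin{lemma}\label{neck}
Let $V_j=z+r_jW'$, $j=0,1,2$, separate $(K,A)$, and assume that $r_1/r_0\ge e^L$ and $r_2/r_1\ge e^L$ with $L\ge1$. Then
\[
D(K,V_1,A)\le2D(V_0,V_1,V_2)+\frac CL .
\]
\end{lemma}

\begin{proof}
Let $u,v,w$ be potentials of $(K,A)$, $(V_0,V_1)$, $(V_1,V_2)$, with heights $\rho,p,q$. Put $a:=\rho_g(V_1,A)$ and $D_0:=D(V_0,V_1,V_2)$. By \eqref{rough}, $p,q\ge cL$. We may assume $p,q>2M$, since otherwise $L\le C$ and Lemma \ref{bounded} suffices. That lemma gives $|\rho_g(V_0,A)-(a+p)|\le M$ and $|\rho_g(V_2,A)-(a-q)|\le M$, and then
\begin{equation}\label{ends}
|u-(a+p)|\le2M\ \hbox{ on }\partial V_0,\qquad|u-(a-q)|\le2M\ \hbox{ on }\partial V_2.
\end{equation}
On $S:=V_2\setminus\overline V_0$ we define
\[
\psi_\pm:=a+\Bigl(1\pm\frac{2M}p\Bigr)v-\Bigl(1\mp\frac{2M}q\Bigr)(q-w).
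\]
Then $\psi_-\le\psi_+$, and the traces of $\psi_\pm$ on $\partial V_0,\partial V_1,\partial V_2$ are $a+p\pm2M$, $a$, $a-q\pm2M$. Since the terms linear in $M$ cancel,
\begin{equation}\label{psi}
E(\psi_\pm,S)=p\Bigl(1\pm\frac{2M}p\Bigr)^d+q\Bigl(1\mp\frac{2M}q\Bigr)^d\le p+q+\frac CL.
\end{equation}

Let $\tilde u:=(u\vee\psi_-)\wedge\psi_+$ in $S$ and $\tilde u:=u$ elsewhere. By \eqref{ends}, $\tilde u$ is a competitor for $(K,A)$, and it equals $a$ on $\partial V_1$. At each point of $S$, the triple $(u\wedge\psi_-,\tilde u,u\vee\psi_+)$ is a permutation of $(u,\psi_-,\psi_+)$. Hence
\begin{equation}\label{lattice}
E(u\wedge\psi_-,S)+E(\tilde u,S)+E(u\vee\psi_+,S)=E(u,S)+E(\psi_-,S)+E(\psi_+,S).
\end{equation}
By \eqref{ends} again, each of $u\wedge\psi_-$ and $u\vee\psi_+$ is, up to an additive constant, the restriction of a competitor for $(V_0,V_2)$ of height $p+q$. By \eqref{J}, its energy is at least
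\[
d(p+q)-(d-1)\rho_g(V_0,V_2)=p+q-(d-1)D_0.
\]
So \eqref{psi} and \eqref{lattice} give $E(\tilde u)\le\rho+2(d-1)D_0+C/L$. Finally, $\tilde u$ is the sum of $(\tilde u-a)\chi_{V_1}$, a competitor for $(K,V_1)$ of height $\rho-a$, and of a competitor for $(V_1,A)$ of height $a$. Their energies add, and we conclude that
\[
\rho_g(K,V_1)+\rho_g(V_1,A)\ge J(\tilde u)\ge\rho-2D_0-\frac CL.\qedhere
\]
\end{proof}

To apply this lemma to $f$, we prove in the next two subsections that, for all $y\in\R^d$, $R\ge1$ and $S\ge2R$,
\begin{equation}\label{shell}
\Bigl|\rho_f(y+RW,y+SW)-\kappa\log\frac SR\Bigr|\le CR^{-1/3}\log\frac SR.
\end{equation}
By \eqref{rough}, it is enough to consider large $R$.

\subsection{Lower bound}

The lower bound for the capacity follows from a comparison between the energy of a function and the homogenized energy of a mollification.

\begin{lemma}\label{smooth}
For every $\ell\ge1$ there is a smooth probability density $\phi$, supported in $B(0,C\ell)$, such that
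\[
E_{\fh}(\phi*u)\le\Bigl(1+\frac C\ell\Bigr)E_f(u)\qquad\hbox{for all }u\in W^{1,d}(\R^d).
\]
\end{lemma}

\begin{proof}
Let $\phi$ be the convolution of $\chi_Y$ with a standard mollifier of radius $\ell$. Then $\sum_{i\in\Z^d}\phi(\cdot+i)=1$ and $|\nabla^j\phi|\le C\ell^{-d-j}$ for $j=0,1,2$. Fix $x_0$, let $\phi_0:=\phi(x_0-\cdot)$, and let $B:=B(x_0,C\ell)$ contain its support. If $h$ is supported in $B$, its periodization $Ph:=\sum_ih(\cdot+i)$ has at most $C\ell^d$ nonzero terms at each point, so that
\begin{equation}\label{P}
\|Ph\|_{L^d(Y)}\le C\ell^{d-1}\|h\|_{L^d(B)}.
\end{equation}
Put $G:=\ell^{-1}\|\nabla u\|_{L^d(B)}$ and $\xi:=\nabla(\phi*u)(x_0)=\int\phi_0\nabla u\,dx$; then $|\xi|\le CG$. Let $w$ be the function $u-\xi\cdot x$ minus its mean on $B$, so that $\|\nabla w\|_{L^d(B)}\le C\ell G$ and $\|w\|_{L^d(B)}\le C\ell^2G$. We have
\[
\xi+\nabla P(\phi_0w)=P(\phi_0\nabla u)+H,\qquad H:=P(w\nabla\phi_0).
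\]
By \eqref{P}, $\|P(\phi_0\nabla u)\|_{L^d(Y)}\le CG$ and $\|\nabla H\|_{L^d(Y)}\le CG/\ell$. Moreover $\int_YH\,dx=-\int\phi_0\nabla w\,dx=0$, whence $\|H\|_{L^d(Y)}\le CG/\ell$.

We test \eqref{fhom} with $P(\phi_0w)$. Using \eqref{lip}, then convexity with the weights $\phi_0(x+i)$ and (P1), we obtain
\[
\fh(\xi)\le\int_Yf\bigl(x,P(\phi_0\nabla u)\bigr)dx+\frac{CG^d}\ell\le\int\phi_0f(x,\nabla u)\,dx+\frac C{\ell^{d+1}}\int_B|\nabla u|^ddx.
\]
The claim follows by integration in $x_0$ and (P3).
\end{proof}

If $u$ is a competitor of height $1$ for $(y+RW,y+SW)$, then $\phi*u$ is one for $(y+(R-C\ell)W,y+(S+C\ell)W)$. With $\ell=R^{1/2}$ we get
\[
\rho_f(y+RW,y+SW)\le\Bigl(1+\frac C\ell\Bigr)\kappa\log\frac{S+C\ell}{R-C\ell}\le(1+CR^{-1/2})\,\kappa\log\frac SR,
\]
which is one half of \eqref{shell}.

\subsection{Construction of almost optimal profiles}

For the other half we may assume $S\le4R$: the general case follows from \eqref{super}, splitting the shell into shells with ratios in $[2,4]$.

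Let $\ell:=\lfloor R^{1/3}\rfloor$, and let $u_0$ be the logarithmic minimizer of height $1$ given by Lemma \ref{wulff} for $\fh$ and the pair $(y+(R+C_1\ell^2)W,y+(S-C_1\ell^2)W)$. Its mollification $u$ at scale $\ell^2$ satisfies
\[
E_{\fh}(u)\le E_{\fh}(u_0)\le\Bigl(\kappa\log\frac SR\Bigr)^{1-d}+\frac{C\ell^2}R,\qquad|\nabla u|\le\frac CR,\qquad|\nabla^2u|\le\frac C{R\ell^2}.
\]
Consider the cubes $Q=\ell(i+Y)$, $i\in\Z^d$. We fix $C_1=C_1(d,\alpha,\beta)$ so large that $u$ is constant on each cube which meets $y+RW$ or the complement of $y+SW$.

Let $\xi_Q$ be the mean of $\nabla u$ on $Q$, and let $\varphi_Q$ be a minimizer with zero mean in \eqref{fhom} for $\xi=\xi_Q$. Then $\|\varphi_Q\|_{W^{1,d}(Y)}\le C|\xi_Q|$; in particular $\varphi_Q=0$ if $u$ is constant on $Q$. Thus
\[
v:=u+\sum_Q\bigl(1\wedge\dist(\cdot,\R^d\setminus Q)\bigr)\varphi_Q
\]
is a competitor of height $1$ for $(y+RW,y+SW)$.

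On a unit cell of $Q$ which does not touch $\partial Q$ we have $|\nabla v-\xi_Q-\nabla\varphi_Q|\le C/(R\ell)$, so by \eqref{lip} the energy of $v$ there is at most $\fh(\xi_Q)+CR^{-d}/\ell$. On each of the at most $C\ell^{d-1}$ remaining cells it is at most $CR^{-d}$. By Jensen's inequality,
\[
E_f(v,Q)\le E_{\fh}(u,Q)+C|Q|R^{-d}/\ell .
\]
The cubes on which $u$ is not constant have total volume at most $CR^d$. Hence $E_f(v)\le(\kappa\log(S/R))^{1-d}+CR^{-1/3}$, and \eqref{shell} is proved.

\begin{proof}[Proof of Proposition \ref{fixed}]
Suppose that $K\subseteq y+rW$ with $r\ge1$. Put $U_t:=y+re^tW$ and $a(t):=\rho_f(K,U_t)-\kappa\log(re^t)$. For $t\ge2$ and $t'\in[2t,4t]$, apply Lemma \ref{neck} to $(K,U_{t'})$ with the sets $U_{t/2},U_t,U_{3t/2}$. By \eqref{shell},
\[
|a(t')-a(t)|\le Cte^{-t/6}+C/t\le C/t .
\]
Summing along $t,2t,4t,\dots$, we get $|a(t')-a(t)|\le C/t$ for all $t'\ge2t$. So $a(t)$ has a finite limit. The limit does not depend on $y$, because $(R-C|y|)W\subseteq y+RW\subseteq(R+C|y|)W$. Hence $\gamma(K)$ is well defined, is invariant under integer translations of $K$, and satisfies
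\begin{equation}\label{robin}
|\rho_f(K,y+RW)-\kappa\log R-\gamma(K)|\le\frac C{\log(R/r)}\quad\hbox{if }K\subseteq y+rW,\ r\ge1,\ R\ge e^2r.
\end{equation}

Now fix a small $s>0$ and apply Lemma \ref{neck} to $f(x/\delta_k,\xi)$ and $(K_k,\Omega)$, with the sets $z+s^2W$, $z+sW$, $z+\sqrt s\,W$. By \eqref{shell} and scaling, the defect of this triple tends to $0$ as $k\to+\infty$. Therefore
\[
\rho_{\delta_k}(K_k,\Omega)=\rho_{\delta_k}(K_k,z+sW)+\rho_{\delta_k}(z+sW,\Omega)+O(1/|\log s|)+o(1).
\]
By \eqref{robin} with $y=z/\delta_k$, $R=s/\delta_k$ and $r=o(R)$, the first term on the right is $\kappa\log(s/\delta_k)+\gamma(K_k/\delta_k)+o(1)$. The second tends to $\rh(z+sW,\Omega)$ by Theorem \ref{hom}. We conclude by letting $k\to+\infty$ and then $s\to0$.
\end{proof}

\subsection{Proof of the main result}

\begin{theorem}\label{main}
Let $\Omega\subseteq\R^d$ be any nonempty bounded open set, and let $f$ be convex in $\xi$ and satisfy {\rm(P1)--(P3)}. Then
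\[
\lim_{(\e,\delta)\to(0,0)}\Bigl(m_{\e,\delta}^{\frac1{1-d}}-\kappa|\log\delta|-\gamma^*\Bigl(\frac\e\delta\Bigr)\Bigr)=\kappa\log r^*_\Omega .
\]
\end{theorem}

Since $\Omega$ is arbitrary, optimal centres may approach $\partial\Omega$, as in a punctured ball. Following an idea of \cite{FGM}, we enlarge $\Omega$ near the limit point. The next lemma shows that nothing is gained in this way.

\begin{lemma}\label{bdry}
Let $z\in\partial\Omega$ and $\Omega_\eta:=\Omega\cup(z+\eta W)$. Then $r_0:=\inf_{\eta>0}r_{\Omega_\eta}(z)\le r^*_\Omega$.
\end{lemma}

\begin{proof}
We may assume $z=0$ and $r_0>0$. All energies refer to $\fh$, and $N:=N_{\fh}$. Fix $R_0>1$ such that $\Omega_1\subseteq x+R_0W$ for all $x\in\Omega_1$. In this proof constants may also depend on $r_0$ and $R_0$, and $\eta\to0$ along the values $2^{-j}$.

\smallbreak
\emph{Step 1: the complement of $\Omega$ is thin at $0$.} We claim that there are $\phi_\eta\in C_c^\infty(2\eta W;[0,1])$, equal to $1$ near $F_\eta:=\eta\overline W\setminus\Omega$, such that
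\begin{equation}\label{thin}
|\log\eta|^d\int|\nabla\phi_\eta|^ddx\to0 .
\end{equation}
Let $u_n$ be a potential of $(s_nW,\Omega_{1/n})$, with $s_n<1/n$ so small that its height is at least $\kappa\log(r_0/s_n)-1$. By Young's inequality, the function
\[
e(x,\xi):=\fh(\xi)+d\kappa^{d-1}\frac{x\cdot\xi}{N(x)^d}+(d-1)\frac{\kappa^d}{N(x)^d},
\]
which is convex in $\xi$, satisfies $e\ge0$ and $|\xi|^d\le Ce(x,\xi)+C|x|^{-d}$. Denote by
\[
\bar u(r):=\kappa^{d-1}\int_{\partial B(0,1)}u\bigl(r\theta/N(\theta)\bigr)N(\theta)^{-d}d\theta
\]
a weighted mean of $u$ on $r\,\partial W$; the weight has mass $1$. Integration along rays gives, for $s_n\le r\le1$,
\[
\int_{\{r<N<R_0\}}e(x,\nabla u_n)\,dx=E(u_n,\{N>r\})-d\,\bar u_n(r)+(d-1)\kappa\log\frac{R_0}r .
\]
For $r=s_n$ the right-hand side is at most $C$. Since $e\ge0$, the same is true for all $r$, and so $\bar u_n(r)\ge\frac\kappa2|\log r|-C$.

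It follows that a subsequence of $(u_n)$ converges weakly in $W^{1,d}_{\rm loc}(\R^d\setminus\{0\})$ to a function $G\ge0$ with
\[
\int_{R_0W}e(x,\nabla G)\,dx\le C,\qquad\bar G(r)\ge\frac\kappa2|\log r|-C\quad(0<r\le1).
\]
Moreover $\zeta G\in W_0^{1,d}(\Omega)$ for all $\zeta\in C^\infty_c(\R^d\setminus\{0\})$, so $G=0$ quasi everywhere outside $\Omega$.

Let $\eta=2^{-j}$ and $t:=\frac\kappa4|\log\eta|$. On $S_i:=\{2^{-i}<N<2^{1-i}\}$ we have $\int_{S_i}|\nabla G|^ddx\le C$. By the Poincar\'e and trace inequalities, $\int_{S_i}|G-\bar G(2^{-i})|^ddx\le C|S_i|$. Hence $|S_i\cap\{G<t\}|\le Ci^{-d}|S_i|$ for $i\ge j$ and $j$ large. The function $w:=(t-G)^+$ therefore satisfies
\[
\int_{2\eta W}|\nabla w|^ddx\le C\int_{2\eta W}e(x,\nabla G)\,dx+C\sum_{i\ge j}i^{-d}\to0 .
\]
Being bounded, $w$ belongs to $W^{1,d}(2\eta W)$. It vanishes on at least half of $2\eta W$, so that $\eta^{-d}\int_{2\eta W}w^ddx\to0$ as well. Multiplying $w/t$ by a cut-off function, we obtain an element of $W^{1,d}_0(2\eta W)$ which equals $1$ quasi everywhere on $F_\eta$ and has energy $o(t^{-d})$. The $d$-capacity of the compact set $F_\eta$ in $2\eta W$ can equally be computed with smooth functions equal to $1$ near $F_\eta$ (see \cite[Chapters 2 and 4]{HKM}). This proves \eqref{thin}.

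\smallbreak
\emph{Step 2: choice of a centre in $\Omega$.} Fix a small $\tau>0$ and put
\[
I(x'):=\int_{2\eta W}\Bigl(|\nabla\phi_\eta(x)|^d\bigl|\log|x-x'|\bigr|^d+\frac{|\phi_\eta(x)-\phi_\eta(x')|^d}{|x-x'|^d}\Bigr)dx.
\]
By Fubini's theorem and the inequality $\|\phi_\eta(\cdot+h)-\phi_\eta\|_{L^d}\le|h|\|\nabla\phi_\eta\|_{L^d}$, the mean of $I$ on $\tau\eta W$ is at most $C_\tau$ times the quantity in \eqref{thin}. Also $\int\phi_\eta^d\,dx=o(\eta^d)$ by Poincar\'e's inequality. So there are points $x_\eta\in\tau\eta W$ with $\phi_\eta(x_\eta)<1/4$ and $I(x_\eta)\to0$. In particular $x_\eta\in\Omega$.

\smallbreak
\emph{Step 3: conclusion.} For $s$ small, let $u$ be a potential of $(x_\eta+sW,\Omega_\eta)$, and let $U(x):=\kappa\log^+(R_0/N(x-x_\eta))$. The function $U_s:=U\wedge\kappa\log(R_0/s)$ is a potential of $(x_\eta+sW,x_\eta+R_0W)$. We have $J(u\vee U_s)\le J(U_s)$ and $J(u\wedge U_s)+J(u\vee U_s)=J(u)+J(U_s)$. Thus $u\wedge U_s$ is a potential of the same pair as $u$, and we may assume $u\le U$.

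The function $\tilde u:=u\wedge\bigl(2(1-\phi_\eta)U\bigr)$ equals $u$ where $\phi_\eta\le1/2$, hence near $x_\eta$, and it vanishes near $F_\eta$. For $s$ small it is a competitor for $(x_\eta+sW,\Omega)$ with the same height as $u$, and
\[
E(\tilde u)\le E(u)+C\int_{\{\phi_\eta>1/2\}}\bigl(|\nabla\phi_\eta|^dU^d+|\nabla U|^d\bigr)dx\le E(u)+CI(x_\eta).
\]
Using \eqref{J} and letting $s\to0$, we get $\kappa\log r^*_\Omega\ge\kappa\log r_{\Omega_\eta}(x_\eta)-CI(x_\eta)$.

It remains to compare $r_{\Omega_\eta}(x_\eta)$ with $r_0$. Put $\sigma:=(\sqrt\tau+\tau)\eta$. For $\fh$, concentric dilates of $W$ have zero defect. So Lemma \ref{neck}, with $K=sW$, $s\to0$, $V_1=\sigma W$ and $L=\frac12\log(\eta/\sigma)$, gives
\[
\rh(\sigma W,\Omega_\eta)+\kappa\log\sigma\ge\kappa\log r_{\Omega_\eta}(0)-C/|\log\tau|.
\]
Since $x_\eta+\sqrt\tau\eta W\subseteq\sigma W$, we deduce
\[
\kappa\log r_{\Omega_\eta}(x_\eta)\ge\rh(\sigma W,\Omega_\eta)+\kappa\log(\sqrt\tau\eta)\ge\kappa\log r_0-\frac C{|\log\tau|}-\kappa\sqrt\tau .
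\]
We let $\eta\to0$ and then $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $m_{\e,\delta}^{1/(1-d)}=\sup_{z\in\Omega}\rho_\delta(B(z,\e),\Omega)$. Let $(\e_k,\delta_k)\to(0,0)$, put $s_k:=\e_k/\delta_k$, and let $X_k$ be the corresponding value of the expression in the statement.

Fix $z\in\Omega$. By the periodicity of $\gamma(\cdot,s_k)$, there are $z_k\to z$ with $\gamma(z_k/\delta_k,s_k)\ge\gamma^*(s_k)-1/k$. Proposition \ref{fixed} with $K_k=B(z_k,\e_k)$ gives $\liminf_kX_k\ge\kappa\log r_\Omega(z)$. Hence $\liminf_kX_k\ge\kappa\log r^*_\Omega$.

Conversely, let $z_k$ attain the supremum up to $1/k$. Pass to a subsequence along which $\limsup_kX_k$ is a limit and $z_k\to z\in\overline\Omega$. If $z\in\Omega$, Proposition \ref{fixed} gives $\lim_kX_k\le\kappa\log r_\Omega(z)$. If $z\in\partial\Omega$, monotonicity and the same proposition in $\Omega_\eta$ give $\lim_kX_k\le\kappa\log r_{\Omega_\eta}(z)$ for every $\eta>0$, and we conclude by Lemma \ref{bdry}.
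\end{proof}

\subsection{The contribution of the cell}

By \eqref{robin} and almost additivity, uniformly in $y$,
\begin{equation}\label{cell}
\gamma(y,s)=\begin{cases}\rho_f(B(y,s),B(y,1))+O(1)&\hbox{if }s<1,\\-\kappa\log s+O(1)&\hbox{if }s\ge1.\end{cases}
\end{equation}
Put $\Delta(x,y):=\max_{|\xi|=1}|f(x,\xi)-f(y,\xi)|$. We call $y$ a \emph{Lebesgue point} if the mean of $\Delta(\cdot,y)$ on $B(y,r)$ vanishes as $r\to0$; almost every point has this property. We call $f$ \emph{Dini continuous} if $\Delta(x,y)\le\omega(|x-y|)$ with $\omega$ nondecreasing and $\int_0^1\omega(t)t^{-1}dt<+\infty$.

\begin{proposition}\label{cellprop}
The following statements hold.

\emph{(i)} As $s\to+\infty$, $\gamma^*(s)+\kappa\log s$ tends to $\gamma_{\rm hom}:=\lim_{T\to+\infty}(\rh(B(0,1),TW)-\kappa\log T)$.

\emph{(ii)} As $s\to0$, $\gamma(y,s)/|\log s|\to\kappa_y$ at every Lebesgue point, and uniformly in $y$ if $f$ is continuous.

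\emph{(iii)} If $f=a(x)g(x,\xi)$ with $a>0$ measurable and $g$ continuous, or if \eqref{old} holds, then $\gamma^*(s)/|\log s|\to\kappa_*$ as $s\to0$.

\emph{(iv)} If $f$ is Dini continuous, then as $s\to0$ the functions $\gamma(y,s)-\kappa_y|\log s|$ converge uniformly to a function $h(y)$, and
\[
\gamma^*(s)-\kappa_*|\log s|\to h_*:=\max\{h(y):\kappa_y=\kappa_*\}.
\]
\end{proposition}

\begin{proof}
(i) For $y\in\overline Y$, the ball $B(y,s)$ lies between the balls $B(0,s\mp\sqrt d)$, so it suffices to treat $\gamma(0,s)$. By \eqref{robin}, for $s\ge1$ and $T$ large,
\[
\gamma(0,s)+\kappa\log s=\rho_{1/s}(B(0,1),TW)-\kappa\log T+O(1/\log T).
\]
We let $s\to+\infty$, using Theorem \ref{hom}, and then $T\to+\infty$.

\smallbreak
(ii) Let $y$ be a Lebesgue point, fix $T\ge2$, and put $f_r(x,\xi):=f(y+rx,\xi)$. We claim that $\capa_{f_r}(W_y,TW_y)\to(\kappa_y\log T)^{1-d}$ as $r\to0$. The upper bound follows by testing with the Lipschitz minimizer of Lemma \ref{wulff}. For the lower bound, take a sequence $r\to0$ along which the minimizers converge weakly and $\Delta(y+rx,y)\to0$ a.e. By Egorov's theorem, the latter convergence is uniform outside a set of arbitrarily small measure, and on the complement of this set we use the weak lower semicontinuity of $E_{f(y,\cdot)}$. This proves the claim.

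Now divide the shell between $y+sW_y$ and $y+W_y$ into shells of ratio $T$ and a remainder. By \eqref{cell} and almost additivity,
\[
\limsup_{s\to0}\Bigl|\frac{\gamma(y,s)}{|\log s|}-\kappa_y\Bigr|\le\frac C{\log T},
\]
and $T$ is arbitrary. If $f$ is continuous and $\nu>0$, then $f(x,\cdot)$ lies between $(1\pm\nu)f(y,\cdot)$ for $|x-y|<r_\nu$, with $r_\nu$ independent of $y$. Uniform convergence follows from Lemma \ref{wulff} and almost additivity.

\smallbreak
(iii) By (ii), $\liminf_{s\to0}\gamma^*(s)/|\log s|\ge\kappa_*$ for every $f$. Under \eqref{old}, comparison with $f(x_0,\cdot)$ gives $\gamma^*(s)\le\kappa_*|\log s|+C$.

Let $f=ag$ and $\nu\in(0,1)$. There is $r_\nu$ such that $g(x,\cdot)\ge(1-\nu)g(x',\cdot)$ for all $y\in\overline Y$ and $x,x'\in B(y,r_\nu)$. Choose $x'\in B(y,r_\nu)$ with $\kappa_{x'}\le\kappa_*$ and $(1-\nu)a(x')\le\essinf_{B(y,r_\nu)}a$. Then $f(x,\cdot)\ge(1-\nu)^2f(x',\cdot)$ for a.e.\ $x\in B(y,r_\nu)$. Hence $\gamma(y,s)\le(1-\nu)^{-2}\kappa_*|\log s|+C_\nu$, uniformly in $y$.

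\smallbreak
(iv) Let $\Lambda(r):=\int_0^r\omega(\beta^{1/d}t)t^{-1}dt$. Lemma \ref{wulff}, with $b(t)^{1-d}=1\pm\omega(\beta^{1/d}t)/\alpha$, gives
\begin{equation}\label{dinishell}
\Bigl|\rho_f(y+r'W_y,y+rW_y)-\kappa_y\log\frac r{r'}\Bigr|\le C\Lambda(r)
\end{equation}
whenever $0<r'<r$ and $\omega(\beta^{1/d}r)\le\alpha/2$. Fix $T$ large and $r$ small. For $s$ small and $R$ large, apply Lemma \ref{neck} first to $(B(y,s),RW)$, with $V_1=y+sT^2W_y$ and $L=\log T$. Then apply it to $(y+sT^2W_y,RW)$, with $V_1=y+rW_y$ and $L=\frac12|\log r|$. Using \eqref{dinishell} and letting $R\to+\infty$, we find
\begin{multline*}
\gamma(y,s)+\kappa_y\log s=\rho_f(B(y,s),y+sT^2W_y)+\kappa_y\log\frac r{T^2}+\gamma(y+rW_y)\\
+O\Bigl(\frac1{\log T}+\frac1{|\log r|}+\Lambda(\sqrt r)\Bigr).
\end{multline*}
As $s\to0$, the first term on the right tends to $\rho_{f(y,\cdot)}(B(0,1),T^2W_y)$ uniformly in $y$. So the left-hand side is uniformly Cauchy, and its limit $h$ is bounded and periodic.

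The map $y\mapsto\kappa_y$ is continuous, and $\gamma(y',s)\le\gamma(y,(1-\tau)s)$ if $|y'-y|\le\tau s$. Letting $y'\to y$, $s\to0$ and $\tau\to0$ in this order, we see that $h$ is upper semicontinuous. The last claim now follows by compactness from
\[
\gamma^*(s)-\kappa_*|\log s|=\max_{y\in\overline Y}\bigl(h(y)-(\kappa_*-\kappa_y)|\log s|\bigr)+o(1).\qedhere
\]
\end{proof}

Inserting these facts and \eqref{cell} in Theorem \ref{main}, we obtain the following.

\begin{corollary}
Formula \eqref{first} holds for every $f$ as in Proposition {\rm\ref{cellprop}(iii)}, in particular for every continuous $f$. Formula \eqref{dini} holds if $f$ is Dini continuous and $\delta,\e/\delta\to0$. For every $f$, if $\e,\delta/\e\to0$, then
\[
m_{\e,\delta}^{\frac1{1-d}}=\kappa\log(r_\Omega^*/\e)+\gamma_{\rm hom}+o(1).
\]
\end{corollary}

We finally show that the regularity assumptions cannot be omitted. Let $\sigma_{d-1}$ be the area of the unit sphere and $\bar\kappa:=\sigma_{d-1}^{1/(1-d)}$.

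\begin{proposition}\label{examples}
\emph{(i)} There is an integrand $f$, smooth in $x$ outside $\Z^d$ and with $\Phi\equiv\sigma_{d-1}$, such that $|\log\e|^{d-1}m_{\e,\e^\lambda}$ has no limit as $\e\to0$, for every $\lambda\in(0,1)$ and every $\Omega$.

\emph{(ii)} Let $\omega\le1/2$ be a concave modulus of continuity with $\int_0^1\omega(t)t^{-1}dt=+\infty$. There is an integrand with $\Delta(x,y)\le C\omega(|x-y|)$ such that $\gamma^*(s)-\kappa_*|\log s|\to-\infty$ as $s\to0$.
\end{proposition}

\begin{proof}
(i) Let $b:(0,+\infty)\to[1,3]$ be smooth, with $b(t)=1$ for $t\ge1/4$ and $b(t)=2+\sin\log|\log t|$ near $0$. For $x\in[-\frac12,\frac12]^d\setminus\{0\}$, let $\xi_r$ and $\xi_\tau$ be the components of $\xi$ parallel and orthogonal to $x$. We set
\[
f(x,\xi):=b(|x|)\bigl(b(|x|)^{-2}|\xi_r|^2+|\xi_\tau|^2\bigr)^{d/2},\qquad f(0,\xi):=|\xi|^d,
\]
and extend $f$ periodically. In the unit cell, this is the pull-back of $|\xi|^d$ by a radial quasiconformal map. Since $f(x,\xi)=|A(x)\xi|^d$ with $\det A(x)=1$, we have $\Phi\equiv\sigma_{d-1}$.

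We have $f\ge b(|x|)^{1-d}|\xi_r|^d$, with equality if $\xi_\tau=0$. So the proof of Lemma \ref{wulff} gives
\[
\rho_f(B(0,r),B(0,R))=\bar\kappa\int_r^R\frac{b(t)}t\,dt\qquad(r<R\le1/2).
\]
Let $y\in[-\frac12,\frac12]^d$. For $t\ge2|y|$, the ball $B(y,t)$ lies between $B(0,t/2)$ and $B(0,2t)$. If $y\ne0$, then $\Delta(x,y)\le C|x-y|/|y|$ in $B(y,c|y|)$, because $tb'(t)$ is bounded. The argument for \eqref{dinishell} then gives $\rho_f(B(y,s),B(y,|y|))=\bar\kappa\log(|y|/s)+O(1)$ for $s<|y|$. By \eqref{cell} and almost additivity,
\[
\gamma(y,s)=\bar\kappa\log^+\frac{|y|}s+\bar\kappa\int_{s\vee|y|}^1\frac{b(t)}t\,dt+O(1)\qquad(s<1).
\]
As $b\ge1$, the main term is largest for $y=0$, and so
\[
\gamma^*(s)=\bar\kappa|\log s|\Bigl(2+\frac1{\sqrt2}\sin\Bigl(\log|\log s|-\frac\pi4\Bigr)\Bigr)+O(1).
\]
The claim follows from Theorem \ref{main} with $s=\e^{1-\lambda}$.

\smallbreak
(ii) Take $f(x,\xi):=(1-\omega(\dist(x,\Z^d)))^{1-d}|\xi|^d$, for which $\kappa_*=\bar\kappa$. If $y\in[-\frac12,\frac12]^d$ and $t:=|x-y|\le1/4$ does not belong to $[|y|/2,2|y|]$, then $\dist(x,\Z^d)\ge t/2$. Apply Lemma \ref{wulff} around $y$, with $b(t)=1-\omega(t/2)$ for these values of $t$ and $b(t)=1$ for the others. We obtain, uniformly in $y$,
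\[
\gamma(y,s)\le\bar\kappa|\log s|-\bar\kappa\int_s^{1/4}\frac{\omega(t/2)}t\,dt+C.\qedhere
\]
\end{proof}

\section{Application to perforated domains}

In this section we assume $|\partial\Omega|=0$. Let $\e_k\to0$ and $\delta_k\to0$ be arbitrary positive sequences, and put
\[
d_k:=|\log\e_k|^{\frac{1-d}d},\qquad x_k^i:=id_k,\qquad Q_k^i:=x_k^i+\Bigl(-\frac{d_k}2,\frac{d_k}2\Bigr)^d\qquad(i\in\Z^d).
\]
We write $E_k(u):=\int_\Omega f(x/\delta_k,\nabla u)\,dx$ and define on $L^d(\Omega)$
\[
F_k(u):=\begin{cases}E_k(u)&\hbox{if }u\in W^{1,d}(\Omega)\hbox{ and }u=0\hbox{ on }\Omega\cap\bigcup_iB(x_k^i,\e_k),\\+\infty&\hbox{otherwise.}\end{cases}
\]
Since $f$ need not be even in $\xi$, we distinguish the two signs of $u$. Let $f^+(x,\xi):=f(x,-\xi)$ and $f^-:=f$, and let $\gamma^\pm$ be their Robin constants. Reflection preserves the volume of Wulff shapes, so $\kappa$ and $\kappa_y$ are the same for both integrands. We introduce the step functions
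\[
c_k^\pm(x):=|\log\e_k|^{d-1}\Bigl[\kappa|\log\delta_k|+\gamma^\pm\Bigl(\frac{x_k^i}{\delta_k},\frac{\e_k}{\delta_k}\Bigr)\Bigr]^{1-d},\qquad x\in Q_k^i.
\]
By \eqref{cell} and \eqref{rough}, they lie between two positive constants for $k$ large.

\begin{theorem}\label{perf}
Let $f$ be convex in $\xi$ and satisfy {\rm(P1)--(P3)}. The sequence $(F_k)$ $\Gamma$-converges in $L^d(\Omega)$ if and only if $(c_k^+)$ and $(c_k^-)$ converge weakly$^*$ in $L^\infty(\Omega)$. If $c^+$ and $c^-$ are their limits, then the $\Gamma$-limit is
\[
F(u):=\int_\Omega\fh(\nabla u)\,dx+\int_\Omega\bigl(c^+(u^+)^d+c^-(u^-)^d\bigr)dx
\]
on $W^{1,d}(\Omega)$, and $+\infty$ elsewhere.
\end{theorem}

It is enough to prove the `if' part. Indeed, $(c_k^+,c_k^-)$ is weakly$^*$ relatively compact, and the values of $F$ on smooth functions of constant sign determine $c^+$ and $c^-$. So we assume that $c_k^\pm$ converge weakly$^*$ to $c^\pm$, and we denote by $G(u)$ the second integral in $F(u)$.

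\subsection{The construction near the perforations}

Let $\capa_k^\pm(i,r)$ be the capacity of $(B(x_k^i,\e_k),B(x_k^i,r))$ for $f^\pm(x/\delta_k,\xi)$. By \eqref{robin} with $R=1/\delta_k$, the bracket in the definition of $c_k^\pm$ equals, up to $O(1)$, the resistance of this pair for $r=1$. By almost additivity and \eqref{rough}, passing to $r\in[d_k^2,d_k]$ changes the resistance by $O(|\log d_k|)=o(|\log\e_k|)$. Hence, uniformly in $i$ and $r\in[d_k^2,d_k]$,
\begin{equation}\label{loc}
\capa_k^\pm(i,r)=d_k^d\bigl(c_k^\pm(x_k^i)+o(1)\bigr).
\end{equation}

We now use De Giorgi's cut-off argument, as in \cite{AB2,Si,Br}, on annuli much smaller than $d_k$. Let $u_k\to u$ in $L^d(\Omega)$, with $|u_k|\le T$ and $\sup_kE_k(u_k)<+\infty$. Let $Z_k:=\{i:Q_k^i\subseteq\Omega\}$ and $n_k:=\lfloor\frac14\log_4(1/d_k)\rfloor$. For $i\in Z_k$ and $k$ large, the annuli
\[
\{r/2<|x-x_k^i|<2r\},\qquad r=4^jd_k^{3/2},\quad j=1,\dots,n_k,
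\]
are disjoint and lie in $Q_k^i\setminus B(x_k^i,\e_k)$. One of them, say $A_k^i$, with $r=r_k^i\in[d_k^{3/2},d_k^{5/4}]$, carries at most a fraction $1/n_k$ of $\int_{Q_k^i}|\nabla u_k|^ddx$. Let $a_k^i$ be the mean of $u_k$ on $A_k^i$, and let $B_k^i:=B(x_k^i,r_k^i)$.

Take $\zeta_k^i\in C_c^\infty(A_k^i;[0,1])$ equal to $1$ on $\partial B_k^i$, with $|\nabla\zeta_k^i|\le C/r_k^i$, and set
\[
v_k:=u_k+\sum_{i\in Z_k}\zeta_k^i(a_k^i-u_k).
\]
Then $|v_k|\le T$ and $v_k=a_k^i$ on $\partial B_k^i$. By Poincar\'e's inequality on the annuli,
\begin{equation}\label{cut}
E_k(v_k)\le(1+C/n_k)E_k(u_k).
\end{equation}
The union of the balls $B(x_k^i,2r_k^i)$, $i\in Z_k$, has vanishing measure. Hence any uniformly bounded modification of $u_k$ in these balls still converges to $u$ in $L^d(\Omega)$.

Since $|A_k^i|\ge cd_k^{d/2}|Q_k^i|$, Poincar\'e's inequality on $Q_k^i$ gives
\[
\int_{Q_k^i}|u_k-a_k^i|^ddx\le Cd_k^{d/2}\int_{Q_k^i}|\nabla u_k|^ddx .
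\]
Therefore $\sum_{i\in Z_k}a_k^i\chi_{Q_k^i}\to u$ in $L^d(\Omega)$.

Let $\mu_k^i$ be the least energy in $B_k^i$ of a function equal to $0$ on $B(x_k^i,\e_k)$ and to $a_k^i$ on $\partial B_k^i$. Writing such a function as $a_k^i(1-\varphi)$ when $a_k^i\ne0$, we see that $\mu_k^i=|a_k^i|^d\capa_k^\pm(i,r_k^i)$, with the sign of $a_k^i$. By \eqref{loc} and the weak$^*$ convergence of $c_k^\pm$,
\begin{equation}\label{strange}
\lim_k\sum_{i\in Z_k}\mu_k^i=G(u).
\end{equation}

\subsection{Liminf inequality}

Let $u_k\to u$ in $L^d(\Omega)$. Passing to a subsequence, we may assume that $F_k(u_k)$ is bounded, so that $u\in W^{1,d}(\Omega)$. Suppose first that $|u_k|\le T$. Let $w_k$ be equal to $a_k^i$ in each $B_k^i$ and to $v_k$ elsewhere. Then $w_k\to u$ and, since $v_k$ vanishes on the perforations,
\[
E_k(v_k)\ge E_k(w_k)+\sum_{i\in Z_k}\mu_k^i .
\]
By \eqref{cut}, \eqref{strange} and Theorem \ref{hom}, $\liminf_kF_k(u_k)\ge F(u)$. In general, we apply this to the truncations of $u_k$ at levels $\pm T$, whose energies are not larger, and let $T\to+\infty$ by monotone convergence.

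\subsection{Limsup inequality}

Let $u\in W^{1,d}(\Omega)$ with $|u|\le T$. By Theorem \ref{hom} and truncation, there are $u_k\to u$ with $|u_k|\le T$ and $E_k(u_k)\to\int_\Omega\fh(\nabla u)\,dx$. In each $B_k^i$, replace $v_k$ by a minimizer for $\mu_k^i$. The resulting functions $w_k$ satisfy $|w_k|\le T$, converge to $u$, and vanish on the perforations with $i\in Z_k$. By \eqref{cut} and \eqref{strange}, $\limsup_kE_k(w_k)\le F(u)$.

The other perforations which meet $\Omega$ have indices in $Z_k':=\{i:Q_k^i\cap\partial\Omega\ne\emptyset\}$, and $d_k^d\,\#Z_k'\to0$ because $|\partial\Omega|=0$. Let
\[
\psi_k(x):=\frac{\log^+(|x-x_k^i|/\e_k)}{\log(d_k/(2\e_k))}\quad\hbox{in }B(x_k^i,d_k/2),\ i\in Z_k',
\]
and $\psi_k:=1$ elsewhere. The functions $\tilde w_k:=(w_k\wedge T\psi_k)\vee(-T\psi_k)$ vanish on all the perforations and converge to $u$. Moreover
\[
F_k(\tilde w_k)\le E_k(w_k)+\beta T^d\int|\nabla\psi_k|^ddx\le E_k(w_k)+CT^dd_k^d\,\#Z_k',
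\]
so they form a recovery sequence. For unbounded $u$, we use its truncations and the lower semicontinuity of the $\Gamma$-limsup. This completes the proof of Theorem \ref{perf}.

\subsection{The possible strange terms}

Assume now that $\lambda:=\lim_k(|\log\delta_k|/|\log\e_k|)\wedge1$ exists, and put $\theta_k:=d_k/\delta_k$. If the $\theta_k$ are integers and $0$ is a Lebesgue point, then \eqref{cell} and Proposition \ref{cellprop}(ii) give $c^\pm=C(\lambda,0)$. This contains \cite[Theorem 3.1]{Br}.

In general, we call $(\theta_k)$ \emph{nonresonant} if $\dist(n\theta_k,\Z)/d_k\to+\infty$ for every integer $n\ge1$. We call it \emph{resonant of type} $(q,t)$ if
\[
\theta_k=m_k+\frac pq+t_kd_k,\qquad m_k\in\Z,\quad t_k\to t\in\R,
\]
where $p$ and $q\ge1$ are coprime integers. A sequence which is not nonresonant has a resonant subsequence. All cases occur for every $\lambda\in[0,1]$: take $m_k=\lceil\e_k^{-\lambda}\rceil$ and $1\le p\le q$ in the resonant case, and $\theta_k=m_k+\sqrt2$ in the nonresonant one.

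\begin{corollary}
Let $f$ be continuous, and let $(\theta_k)$ be nonresonant or resonant of type $(q,t)$. Then, for $u\in W^{1,d}(\Omega)$,
\[
\Gamma\hbox{-}\lim_kF_k(u)=\int_\Omega\fh(\nabla u)\,dx+\int_\Omega c(x)|u|^d\,dx,
\]
where $c$ is given by the first or by the second formula in \eqref{moire}, respectively.
\end{corollary}

\begin{proof}
By \eqref{cell} and Proposition \ref{cellprop}(ii), $c_k^\pm=C(\lambda,i\theta_k)+o(1)$ on $Q_k^i$, uniformly in $i$. So we have to find the weak$^*$ limit of $\sum_i\psi(i\theta_k)\chi_{Q_k^i}$ for a continuous periodic function $\psi$. By uniform approximation, it suffices to treat characters, which are products of functions of one variable.

Put ${\rm e}(s):=\exp(2\pi\sqrt{-1}\,s)$. For $n\in\Z$, let $h_k$ be the function equal to ${\rm e}(nj\theta_k)$ on the interval of length $d_k$ centred at $jd_k$, $j\in\Z$. Summing a geometric series, we see that its integral on any interval is $O(d_k/\dist(n\theta_k,\Z))$. Hence $h_k$ tends weakly$^*$ to $0$ in the nonresonant case if $n\ne0$, and in the resonant case if $q$ does not divide $n$. In the resonant case with $q\mid n$, we have ${\rm e}(nj\theta_k)={\rm e}(nt_kjd_k)$, so that $h_k(x)\to{\rm e}(ntx)$ locally uniformly. The limit is therefore $\int_Y\psi\,dy$ in the first case and $q^{-d}\sum_{j\in\{0,\dots,q-1\}^d}\psi(tx+j/q)$ in the second.
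\end{proof}

In particular, if $d_k/\delta_k$ differs from an integer by $td_k$, the coefficient of the strange term is $C(\lambda,tx)$. The microstructure then reappears in the limit energy at a macroscopic scale.

\end{document}
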